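\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mld}{mld}

\title{Sporadic factorial ratios of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integral factorial ratios of height $D$ fall into finitely many linear
families. We show that the number of these families, and the size of the largest
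sporadic ratio, are doubly exponential in $D$, with matching upper and lower bounds
up to a factor $2$ in the top exponent. We also show that every maximal family is
cut out by the balancing condition and by relations among at most $D+2$ parameters.
The method gives effective classification and gap theorems for isolated cyclic
quotient singularities. When the minimal log-discrepancy is within a constant of
half the dimension, these bounds are only singly exponential in a power of the
dimension.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $\va=(a_1,\dots,a_K)$ and $\vb=(b_1,\dots,b_L)$ put
\[
 u_n=\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_Ln)!},\qquad
 f(x)=\sum_{k=1}^K\floor{a_kx}-\sum_{l=1}^L\floor{b_lx}.
\]
We always assume the \emph{balancing condition} $\sum a_k=\sum b_l$. The
\emph{height} is $D=L-K$ and the \emph{length} is $N=K+L$. We call $(\va,\vb)$ an
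\emph{integral ratio} if $a_k\ne b_l$ for all $k,l$ and every $u_n$ is an integer.
This forces $D\ge1$.

The integral ratios of height $1$ were listed by Vasyunin \cite{V}, and Bober
\cite{Bo} proved the list complete, using an observation of Rodriguez-Villegas
\cite{RV}. There are three infinite families and $52$ sporadic ratios. The largest
parameter among the $52$ is $30$, which occurs in Chebyshev's
$(30n)!\,n!/((15n)!\,(10n)!\,(6n)!)$.

No such list is known for any larger height, but a finite one exists. Bell and Bober
\cite{BB} proved that an integral ratio satisfies
\begin{equation}\label{length}
 N\ll D^2(\log 2D)^2,
\end{equation}
and Soundararajan \cite{S1} lowered the bound to order $D^2(\log\log D)^2$. Bober
\cite{Bth} showed that the integral ratios of a given height are described by
finitely many vector spaces; see also \cite[Theorem 1.2]{S1}. We ask what this finite
list looks like in general: how long it is, how large its entries are, and what kind
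of equations define its members.

By a \emph{family} we mean a rational subspace of $\R^{K+L}$ that satisfies the
balancing condition, contains an integral ratio, and gives an integer sequence $u_n$
at each of its points with positive integer coordinates. Every integral ratio lies in
a maximal family. An integral ratio is \emph{sporadic} if its parameters have no
common factor and the line through it is already a maximal family.

\begin{thm}\label{size}
Let $S(D)$ be the largest parameter of a sporadic ratio of height $D$. Then
\[
 2^D\ll\log S(D)\ll D^{17}4^D .
\]
The same two bounds hold with $S(D)$ replaced by the number of sporadic ratios, or by
the number of maximal families, of height $D$.
\end{thm}

So $\log\log S(D)$ has order exactly $D$. We do not determine the constant, which our
bounds place between $\log2$ and $\log4$. The lower bound comes from explicit ratios
that extend Chebyshev's to every height. The upper bound is part of the following
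description of all families.

\begin{thm}\label{structure}
Every maximal family of height $D$ is cut out by the balancing condition together with
linear equations that each involve at most $D+2$ of the parameters. These equations
can be taken to have integer coefficients of size at most $\exp(O(D^{17}4^D))$.
\end{thm}

When a ratio fails to be integral, the failure is visible on a set whose measure does
not depend on the size of the parameters.

\begin{thm}\label{gap}
Let $D\ge0$. If $f$ takes a negative value, then it is negative on a subset of $[0,1]$
of measure at least $\exp(-O(N^64^D))$.
\end{thm}

An integral ratio is \emph{irreducible} if it is not obtained by multiplying two
integral ratios of smaller height and cancelling equal factorials. Soundararajan
\cite{S2} found many irreducible ratios of height $2$. The two halves of
Theorem~\ref{size} together show that no bounded range of heights generates the rest.

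\begin{cor}\label{irreducible}
For every $D\ge1$ there is an irreducible integral ratio whose height lies between
$D/2-O(\log 2D)$ and $D$.
\end{cor}

Factorial ratios are closely tied to cyclic quotient singularities \cite{Bor2}. Let
$\T=\R/\Z$. An isolated cyclic quotient singularity of dimension $d$ and order $n\ge2$
is given by a point $x\in\T^d$ all of whose coordinates have order $n$. Its minimal
log-discrepancy is
\[
 \mld(x)=\min_{0<k<n}\sum_{i=1}^d\{kx_i\}\le d/2 .
\]
Borisov \cite{Bor1} deduced from a theorem of Lawrence \cite{Law} that the
singularities with $\mld$ at least a given number form finitely many families. He
asked how these families depend on the dimension and on that number. We obtain the
following bounds.

\begin{thm}\label{singularities}
Let $d\ge2$ and $D\ge0$ be integers, and put $X=\exp(Cd^64^D)$ for a suitable absolute
constant $C$. Let $x\in\T^d$ define an isolated cyclic quotient singularity of order
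$n$.
\begin{enumerate}
\item Suppose that $\mld(x)\ge(d-D)/2$. Then $x$ lies in a closed subgroup of $\T^d$,
defined by integer equations with coefficients at most $dX$, in which every point $y$
with no zero coordinate has $\sum\{y_i\}\ge(d-D)/2$. If this subgroup is finite, then
$n\le X^d$.
\item If $\mld(x)<(d-D)/2$, then $\mld(x)\le(d-D)/2-1/(2X)$.
\end{enumerate}
\end{thm}

\begin{rek}
The upper bounds all follow from Theorem~\ref{core}. The examples are in
Section~\ref{examples}, where we also show that the double exponential in
Theorem~\ref{singularities}(2) is necessary.
\end{rek}

The closest earlier bounds come from the theory of lattice polytopes. Hensley
\cite{H}, Lagarias and Ziegler \cite{LZ} and Pikhurko \cite{P} showed that a lattice
polytope with an interior lattice point has one that is not too near the boundary.
Nill and Ziegler \cite{NZ} combined this with work of Kannan and Lov\'asz \cite{KL} to
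bound the exceptional polytopes without interior lattice points. These bounds are
doubly exponential in the dimension, which for us is about $N$. With the known bounds
on $N$ they lead to $\log\log S(D)\le D^{2+o(1)}$, and in
Theorem~\ref{singularities} they would put $d$ in the top exponent. The point of our
results is that only $D$ appears there.

We keep the basic mechanism of those papers. Linear relations are imposed one at a
time, and each can at most square the size of the numbers involved. What is new is
that only $2D$ relations need to be treated in this way. All the others are either
small or have no effect on the step function. To show this we find a quotient torus of
controlled complexity on which the step function must oscillate by at least half the
dimension.

The final step of that argument, Lemma~\ref{signs}, is a relative of the Cayley
conjecture on polytopes whose dimension exceeds twice their degree. See Nill and
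Padrol \cite{NP} for point configurations, and the recent proof for lattice polytopes
by Hofscheier and Kurylenko \cite{HK}. We prove the lemma directly and claim no
priority for it.

\subsection{Notation}
We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and
$|\cdot|$ for the Euclidean norm. Put $\psi(x)=1/2-\{x\}$ for $x\notin\Z$ and
$\psi(x)=0$ for $x\in\Z$. For $y\in\T^N$ and $E\subset\{1,\dots,N\}$ put
\[
 \Psi_E(y)=\sum_{i\in E}\psi(y_i),\qquad \Psi(y)=\sum_{i=1}^N\psi(y_i).
\]
These functions are odd. A point of $\T^N$ is \emph{interior} if none of its
coordinates is zero. For a lattice $M\subset\Z^N$, $M^\perp$ is the closed subgroup of
$\T^N$ that it annihilates. All implied constants are absolute and effective.

\section{The connection between factorial ratios and subtori}

We start from the classical criterion.

\begin{prop}[Landau \cite{Lan}]
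The number $u_n$ is an integer for every $n$ if and only if $f(x)\ge0$ for every $x$.
\end{prop}

From now on we identify $(\va,\vb)$ with $c=(a_1,\dots,a_K,-b_1,\dots,-b_L)$. The
balancing condition becomes $\sum c_i=0$, and
\begin{equation}\label{f-psi}
 f(x)=D/2+\Psi(xc)\qquad\text{whenever $xc$ is interior.}
\end{equation}
On the subtorus $\sum y_i=0$ the function $D/2+\Psi$ is integer valued and locally
constant at interior points.

\begin{lem}\label{criterion}
Let $W$ be a rational subspace of the hyperplane $\sum y_i=0$ that contains an integral
ratio $c$ of height $D$. Let $T$ be the image of $W$ in $\T^N$. Then $W$ is a family if
and only if $|\Psi|\le D/2$ at all interior points of $T$.
\end{lem}

\begin{proof}
Sufficiency follows from \eqref{f-psi}, since $f$ is continuous from the right.
Conversely, the points $w/n$ with $w\in W\cap\Z^N$ are dense in $T$. Adding a large
multiple of $nc$ to $w$ makes all the parameters positive without changing $w/n$ in
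$T$. So $\Psi(w/n)\ge-D/2$ if $W$ is a family and $w/n$ is interior. Now use that
$\Psi$ is odd and locally constant.
\end{proof}

In height $1$, integrality is detected by the mean square of $f$, and this is the basis
of the classification in \cite{S1}. In height $D$ the first $D+2$ moments suffice,
with the following consequence.

\begin{prop}\label{sparse}
A maximal family $W$ of height $D$ is cut out by the balancing condition and by those
linear equations that hold on $W$ and involve at most $D+2$ coordinates.
\end{prop}

\begin{proof}
Let $W^*\supset W$ be the rational subspace that these equations define, and let $T$
and $T^*$ be the two tori. They have the same projection to any set of at most $D+2$
coordinates. Hence a product of at most $D+2$ of the functions $\psi(y_i)$ has the same
mean on $T$ as on $T^*$.

Let $k$ be whichever of $D+1$ and $D+2$ is even, and put $F=D/2+\Psi$. The function
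\[
 F(F-1)\cdots(F-k+1)
\]
is a linear combination of such products. It vanishes almost everywhere on $T$, so its
mean on $T^*$ is zero. At interior points of $T^*$ it is a product of an even number of
consecutive integers. It is therefore nonnegative, and it is positive when $F<0$. Thus
$F\ge0$ at all interior points of $T^*$. Since $\Psi$ is odd, Lemma~\ref{criterion}
shows that $W^*$ is a family, and so $W^*=W$.
\end{proof}

\section{Proof of the main theorem}

Let $G$ be a closed subgroup of $\T^N$. Then $G=\cR^\perp$, where $\cR\subset\Z^N$ is
the lattice of relations satisfied by $G$. For $X\ge1$ define
\[
 \cR(X)=\cR\cap\operatorname{span}_\R\{v\in\cR:|v|\le X\},\qquad G(X)=\cR(X)^\perp .
\]
Thus $G(X)\supset G$ is obtained by forgetting the long relations. Note that
$\det\cR(X)\le X^N$.

\begin{thm}\label{core}
There is an absolute constant $C$ with the following property. Let $N\ge2$ and $D\ge0$
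be integers, and put $X=\exp(CN^64^D)$. Let $G\subset\T^N$ be a closed subgroup whose
projection to each coordinate has more than $X$ elements. Suppose that $G(X)$ contains
an interior point $p$ with $\Psi(p)>D/2$. Then the interior points $y\in G$ with
$\Psi(y)\ge D/2+1/X$ form a set of Haar measure at least $1/X$ in $G$.
\end{thm}

We first show how this gives the upper bounds of the introduction.

\begin{proof}[Proof of Theorem~\ref{structure} and the upper bounds in Theorem~\ref{size}]
Let $W$ be a maximal family and $T$ its torus. By Lemma~\ref{criterion} and
Theorem~\ref{core}, $|\Psi|\le D/2$ at all interior points of $T(X)$. The relation
$(1,\dots,1)$ has length less than $X$, so the identity component of $T(X)$ is the
torus of a family containing $W$. By maximality,
\begin{equation}\label{short}
 \text{$W$ is cut out by integer relations of length at most $X$.}
\end{equation}

The relations supported on a given set of coordinates are spanned by relations of
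minimal support. By Cramer's rule each of the latter is proportional to an integer
vector with entries at most $X^N$. Likewise $W$ is spanned by integer vectors with
entries at most $X^N$, which bounds the parameters of a sporadic ratio. For given $K$
and $L$ there are at most $(3X)^{N^2}$ subspaces satisfying \eqref{short}. Finally
$N^8\ll D^{17}$ by \eqref{length}. With Proposition~\ref{sparse} this proves all the
assertions.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{gap} and~\ref{singularities}]
If $f$ takes a negative value, it does so on an interval. Theorem~\ref{gap} follows
from \eqref{f-psi} on applying Theorem~\ref{core} to the circle
$G=\{xc:x\in\R\}$ and reflecting.

For Theorem~\ref{singularities} take $N=d$ and let $G$ be generated by $x$. Then
$d/2-\mld(x)$ is the maximum of $\Psi$ over the interior points of $G$. The subgroup
required in (1) is $G(X)$. Its lattice $\cR(X)$ is spanned over $\R$ by its vectors of
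length at most $X$, and so has a basis of vectors of length at most $dX$. If $n>X$,
both parts now follow from Theorem~\ref{core}. If $n\le X$, then $G(X)=G$ and
$\mld(x)\in\frac1n\Z$, and both parts are immediate.
\end{proof}

The proof of Theorem~\ref{core} uses four lemmas. The first two are standard facts from
the geometry of numbers.

\begin{lem}\label{cell}
Let $M\subset\Z^N$ be a lattice of determinant at most $\Delta$, and put
$\rho=1/(6N^2\Delta)$. Let $p\in M^\perp$ be interior, and let $B$ be an integer with
$\Psi(p)>B/2$. Then $p$ is joined, by a segment of interior points of $M^\perp$, to a
point $y$ with $\Psi(y)\ge B/2+\rho$ and $\|y_i\|\ge\rho$ for all $i$.
\end{lem}

\begin{proof}
Lift $p$ to $(0,1)^N$ and consider the polytope
\[
 \Big\{y\in[0,1]^N:\ y-p\perp M,\ \ \sum y_i\le(N-B)/2\Big\}.
\]
By Cramer's rule each vertex lies in $\frac1{2e}\Z^N$. Here $e\ne0$ is a maximal minor
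of a basis matrix of $M$, possibly with the row $(1,\dots,1)$ adjoined, so
$|e|\le\sqrt N\Delta$. Each of the $2N+1$ defining inequalities is strict at $p$. It is
therefore strict at some vertex, where it holds with slack at least $1/(2N\Delta)$.
Take $y$ to be the average of these $2N+1$ vertices.
\end{proof}

\begin{lem}\label{rounding}
Let $M\subset\Z^N$ be a lattice of rank $n$, with successive minima
$\lambda_1\le\dots\le\lambda_n$ attained by independent vectors $v_1,\dots,v_n$. Put
$M_j=M\cap\operatorname{span}_\R(v_1,\dots,v_j)$ and $\Delta_j=\det M_j$, with
$\Delta_0=1$. For $0\le j<n$ we have $\Delta_{j+1}\le\lambda_{j+1}\Delta_j$. Moreover,
each point of $M_j^\perp$ is within distance $N^{N+1}/\lambda_{j+1}$ of a point of
$M^\perp$ in the same component of $M_j^\perp$.
\end{lem}

\begin{proof}
Choose a basis $w_1,\dots,w_n$ of $M$ whose first $i$ vectors form a basis of $M_i$,
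for each $i$. Let $w_i^*$ be its Gram--Schmidt vectors. Then
$|w_i^*|=\Delta_i/\Delta_{i-1}\le\lambda_i$. Minkowski's second theorem gives
$\lambda_1\cdots\lambda_i\le N^N\Delta_i$, so $|w_i^*|\ge\lambda_i/N^N$.

Given a lift $y$ of a point of $M_j^\perp$, take $i=j+1,\dots,n$ in turn. Add
$t_iw_i^*/|w_i^*|^2$ to $y$, with $|t_i|\le1/2$ chosen to make $w_i\cdot y$ an integer.
This does not change the inner products with earlier basis vectors.
\end{proof}

The next two lemmas show that a step function in many variables cannot have small
range.

\begin{lem}\label{signs}
Let $\ell_j$ be finitely many pairwise nonproportional nonzero linear forms that span
the dual of an $r$-dimensional real vector space $V$. Let $w_j$ be nonzero integers,
and put $\phi=\sum_jw_j\sgn\ell_j$. Then the maximum $m$ of $\phi$ on the chambers of
the arrangement $\{\ell_j=0\}$ is at least $r/2$.
\end{lem}

\begin{proof}
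We use induction on $r$, the cases $r\le1$ being clear. Let $u$ span an extreme ray of
a chamber on which $\phi=m$. Let $\phi_u$ be the part of the sum with $\ell_j(u)=0$. It
satisfies the hypotheses on $V/\R u$; call its maximum $m_u$. For small $x$,
\begin{equation}\label{local}
 \phi(\pm u+x)=\pm\phi(u)+\phi_u(x).
\end{equation}
Hence $m=\phi(u)+m_u$ and $\phi(u)\ge0$. If $\phi(u)\ge1$, we are done by induction.

Suppose that $\phi(u)=0$, so that $m_u=m$. The linear form
\[
 \sigma=\sum_{\ell_j(u)\ne0}\frac{w_j\ell_j}{|\ell_j(u)|}
\]
has $\sigma(u)=\phi(u)=0$, so it descends to $V/\R u$. Take a generic $x$ with
$\phi_u(x)=m$, and consider
\[
 t\longmapsto\phi(x+tu)-m=\sum_{\ell_j(u)\ne0}w_j\sgn\ell_j(x+tu).
\]
This function is at most $0$ and vanishes for large $|t|$. It is not almost everywhere
zero, because its terms jump at distinct points. Its integral is $2\sigma(x)$, so
$\sigma(x)<0$.

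It follows that $\sigma\le0$ on the closure of every chamber of $V/\R u$ on which
$\phi_u=m$. It also follows that such a chamber has an extreme ray, spanned by $u'$
say, with $\sigma(u')<0$. Apply \eqref{local} to $\phi_u$ and $u'$. If
$\phi_u(u')=0$, then $-u'$ also lies in the closure of a chamber on which $\phi_u=m$,
which is impossible since $\sigma(-u')>0$. So $\phi_u(u')\ge1$, and induction gives
$m\ge1+(r-2)/2$.
\end{proof}

\begin{lem}\label{oscillation}
Let $A\subset\T^n$ be a coset of a connected subtorus of dimension $r$. Suppose that for
no nonempty $J\subset\{1,\dots,n\}$ is $\Psi_J$ constant on
$\{y\in A:y_j\ne0\text{ for }j\in J\}$. Then
$\sup\Psi-\inf\Psi\ge\ceil{r/2}$ on the interior points of $A$.
\end{lem}

\begin{proof}
Write $A=a+T$. No coordinate is constant on $A$, so each restricts to a nonzero
character of $T$. Group the coordinates into classes of proportional characters. The
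part of $\Psi(a+t)$ coming from one class has the form $F_\xi(\xi(t))$. Here $\xi$ is a
primitive character and $F_\xi(\tau)=\sum_j\psi(a_j+e_j\tau)$, with nonzero integers
$e_j$.

The function $F_\xi$ is periodic, has constant slope and has integer jumps. By
hypothesis it is not constant, so it has a nonzero jump at some point $\tau_\xi$.
Choose $r$ classes with independent characters $\xi$. These characters map $T$ onto
$\T^r$, so some $t\in T$ has $\xi(t)=\tau_\xi$ for all $r$ of them. For small generic
$x$ in the tangent space of $T$,
\[
 \Psi(a+t+x)=\text{constant}+\tfrac12\sum_\xi w_\xi\sgn\xi(x)+o(1),
\]
where $w_\xi$ is the jump of $F_\xi$ at $\xi(t)$. The characters with $w_\xi\ne0$ span
the dual of the tangent space. By Lemma~\ref{signs} the sum attains values $\pm m$, with
$m$ an integer and $m\ge r/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Put
\[
 Q=100N^2,\qquad Y=\exp(C_1N^4),\qquad \eta=\exp(-C_2N^54^D).
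\]
The absolute constants $C_1$, $C_2$ and $C$ are taken sufficiently large, in that
order. Let $G'=G(Y)$, so that $p\in G'$. Let $\Gamma=\Z^N/\cR(Y)$ be the character
group of $G'$, and let $\chi_1,\dots,\chi_N\in\Gamma$ be the coordinates.

\medskip
\emph{Step 1: removing coordinates that cancel.}
For a finite subgroup $\Theta\subset\Gamma$ put
\[
 \cC_\Theta=\{y\in G':\theta(y)=\theta(p)\text{ for all }\theta\in\Theta\}.
\]
This is a union of components of $G'$. For $Z\subset\{1,\dots,N\}$, call the pair
$(Z,\Theta)$ \emph{admissible} if $|\Theta|\le Q^{N|Z|}$ and $\Psi_Z(y)=\Psi_Z(p)$ for
every $y\in\cC_\Theta$ whose coordinates in $Z$ are nonzero. The pair $(\emptyset,0)$
is admissible.

Fix an admissible pair with $|Z|$ as large as possible. Let $E$ be the complement of
$Z$, and put $\kappa=\Psi_Z(p)$. Then $\Psi=\kappa+\Psi_E$ at the interior points of
$\cC_\Theta$.

We claim that it is enough to find $g\in G\cap\cC_\Theta$ with
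\begin{equation}\label{goal}
 \|g_i\|\ge\eta\quad(i\in E),\qquad |\kappa+\Psi_E(g)|\ge D/2+\eta .
\end{equation}
Indeed, consider the $u\in G$ with $\|u_i\|\le\eta/(2N)$ for all $i$. By the pigeonhole
principle they have measure at least $(\eta/4N)^N$. The small lift of such a $u$ is
orthogonal to every relation of length at most $Y$, because the inner product is an
integer of absolute value less than $1$. So $u$ lies in the identity component of $G'$,
and $g+u\in\cC_\Theta$. Hence $|\Psi(g+u)|\ge D/2+\eta/2$ whenever $g+u$ is interior,
and the sign of $\Psi(g+u)$ does not depend on $u$. By hypothesis the points of $G$
that are not interior have measure at most $N/X$. Since $(\eta/4N)^N\ge(N+1)/X$ and
$\Psi$ is odd, the claim follows.

Let $r$ be the rank of the group generated by the $\chi_i$ with $i\in E$. We find $g$
in different ways according to the size of $r$.

\medskip
\emph{Step 2: the case $r>2D$.}
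Choose $I\subset E$ with $|I|=r$ so that the determinant of $(\chi_i)_{i\in I}$, taken
in the rational span of $(\chi_j)_{j\in E}$, has the largest possible absolute value.
By Cramer's rule each $\chi_j$ with $j\in E$ is, modulo torsion, a rational combination
of $(\chi_i)_{i\in I}$ with coefficients in $[-1,1]$. Let $\Lambda_0$ be the free group
generated by $(\chi_i)_{i\in I}$.

Start with $\Lambda=\Lambda_0+\Theta$. As long as some $\chi_j$ with $j\in E$ lies
outside $\Lambda$ and has order at most $Q$ modulo $\Lambda$, adjoin it to $\Lambda$.
This happens at most $N$ times. For the final $\Lambda$,
\[
 h:=[\Lambda:\Lambda_0]\le Q^{N(|Z|+1)}\le Q^{N^2}.
\]
Put $J=\{j\in E:\chi_j\in\Lambda\}$. For $j\in E\setminus J$ the order $o_j$ of
$\chi_j$ modulo $\Lambda$ is finite and exceeds $Q$. The torsion subgroup $\Theta'$ of
$\Lambda$ contains $\Theta$ and has order at most $h$.

The set $\cC_{\Theta'}\subset\cC_\Theta$ is the inverse image in $G'$ of one component
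of the dual group of $\Lambda$. So its projection $A$ to $\T^J$ is a coset of a
connected torus of dimension $r$. For $j\in J\setminus I$ we have relations
\[
 h\chi_j=\sum_{i\in I}e_{ji}\chi_i,\qquad e_{ji}\in\Z,\quad|e_{ji}|\le h .
\]
They define an $r$-dimensional subgroup of $\T^J$, of which $A$ is a component. They
generate a lattice of determinant at most $(Nh)^N$, a bound that does not involve $Y$.

Suppose that $J'\subset J$ is nonempty and that $\Psi_{J'}$ is constant on the points
of $A$ whose coordinates in $J'$ are nonzero. Then $(Z\cup J',\Theta')$ is admissible,
contrary to the choice of $Z$. So Lemma~\ref{oscillation} applies to $A$. As
$\ceil{r/2}\ge D+1$, there are a sign $\epsilon=\pm1$ and an interior point $a\in A$
with
\[
 \epsilon(\kappa+\Psi_J(a))\ge D/2+0.4 .
\]
Apply Lemma~\ref{cell} to $a$, with $B$ large and negative, and move $a$ a fraction
$1/(10N)$ of the way along the resulting segment. The new point, still called $a$,
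satisfies
\[
 \epsilon(\kappa+\Psi_J(a))\ge D/2+0.3,\qquad
 \|a_j\|\ge\rho_1:=\frac1{60N^3(Nh)^N}\quad(j\in J).
\]
Note that $\rho_1\le1/Q$ and $\log(1/\rho_1)\ll N^4$.

Lift $a$ to $\cC_{\Theta'}$ and add a uniformly random element of the annihilator of
$\Lambda$ in $G'$. The resulting point $y$ lies in $\cC_{\Theta'}$ and projects to $a$.
For $j\in E\setminus J$ the coordinate $y_j$ is uniform on a coset of the subgroup of
$\T$ of order $o_j$. Since $\sum_{k=1}^{o}\psi(t+k/o)=\psi(ot)$, the mean of
$\psi(y_j)$ is at most $1/(2Q)$ in absolute value. Also $\|y_j\|\le1/Q$ with
probability at most $3/Q$.

So the event that $\|y_j\|>1/Q$ for all $j\in E\setminus J$ has probability at least
$1-3N/Q\ge0.97$. The integral of $\Psi_{E\setminus J}$ over this event is at most
$N/(2Q)+3N^2/(2Q)\le0.02$ in absolute value. We can therefore choose
$y\in\cC_\Theta$ with
\[
 \|y_j\|\ge\rho_1\quad(j\in E),\qquad \epsilon(\kappa+\Psi_E(y))\ge D/2+0.2 .
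\]
By Lemma~\ref{rounding} for $M=\cR$, there is a point $g\in G$ in the same component
of $G'$ as $y$, at distance at most $N^{N+1}/Y$ from it. For large $C_1$ this distance
is at most $\rho_1/(10N)$, and so $g$ satisfies \eqref{goal}.

\medskip
\emph{Step 3: the case $r\le2D$.}
Let $G'_0$ be the identity component of $G'$, and let $\mathcal S$ be its lattice of
relations. Then $\cR\cap\mathcal S=\cR(Y)$. Put
\[
 M=\cR\cap(\mathcal S+\Z^E),\qquad U=\{u\in G'_0:u_i=0\text{ for }i\in E\}.
\]
By duality $M^\perp=G+U$. We have $\cR(Y)\subset M\subset\cR$, and $M/\cR(Y)$ embeds
in $(\mathcal S+\Z^E)/\mathcal S$, which has rank $r$.

Use the notation of Lemma~\ref{rounding} for $M$, and let $j_0$ be the rank of
$\cR(Y)$. Then $M_{j_0}=\cR(Y)$, $\Delta_{j_0}\le Y^N$ and $n\le j_0+2D$. Put
$H=24N^{N+4}$. Let $j\ge j_0$ be the first index such that either $j=n$ or
$\lambda_{j+1}>H\Delta_j$. For $j_0\le i<j$ we have $\lambda_{i+1}\le H\Delta_i$, and
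hence $H\Delta_{i+1}\le(H\Delta_i)^2$. There are at most $2D$ such $i$, so
\[
 \max(\lambda_1,\dots,\lambda_j,H\Delta_j)\le(HY^N)^{4^D}=\exp(O(N^54^D)).
\]
In particular $M_j\subset\cR(X)$, and so $p\in M_j^\perp$.

Put $\rho=1/(6N^2\Delta_j)$. Lemma~\ref{cell} gives a point $y$ in the component of
$M_j^\perp$ through $p$, with $\Psi(y)\ge D/2+\rho$ and $\|y_i\|\ge\rho$ for all $i$.
That component also contains a point $y'\in M^\perp$ within distance
$N^{N+1}/(H\Delta_j)=\rho/(4N)$ of $y$. This follows from Lemma~\ref{rounding} if
$j<n$, and is trivial if $j=n$. Thus $y'\in\cC_\Theta$, all $\|y'_i\|\ge\rho/2$, and
\[
 \kappa+\Psi_E(y')=\Psi(y')\ge D/2+\rho/2 .
\]
Write $y'=g+u$ with $g\in G$ and $u\in U$. Then $g\in\cC_\Theta$, and $g$ agrees with
$y'$ in the coordinates in $E$. Since $\rho/2\ge\eta$, the point $g$ satisfies
\eqref{goal}.
\end{proof}

\section{Explicit examples and remarks}\label{examples}

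Define Sylvester's sequence $2,3,7,43,\dots$ by $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$.
Its terms are pairwise coprime, and $\sum_{j<i}1/s_j=1-1/(s_i-1)$. Its use in extremal
problems on lattice simplices goes back to Zaks, Perles and Wills \cite{ZPW}. Fix
$D\ge1$ and put
\[
 q=s_1\cdots s_{D+1},\qquad\text{so that}\qquad
 \sum_{i=1}^{D+1}\frac1{s_i}=1-\frac1q,\qquad q>2^{2^D}.
\]

\begin{prop}\label{sylvester}
If $q/2<m<q$ and $\gcd(m,q)=1$, then
\[
 u_n=\frac{(qmn)!\,((q-m)n)!}{(qn)!\,\prod_{i=1}^{D+1}(qmn/s_i)!}
\]
is a sporadic integral ratio of height $D$.
\end{prop}

For $D=1$ this is Chebyshev's ratio. For $D=2$ and $m=41$ it is
\[
 \frac{(1722n)!\;n!}{(861n)!\,(574n)!\,(246n)!\,(42n)!}.
\]

\begin{proof}
The parameters are balanced and have no common factor. No parameter occurs in both the
numerator and the denominator, because $qm$ is the largest and $q-m$ the smallest.

For real $x$ put $t=\floor{qmx}$. Then
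\[
 \sum_i\floor{qmx/s_i}=\sum_i\floor{t/s_i}\le t-\ceil{t/q},\qquad
 \floor{qx}=\floor{t/m},
\]
and $\floor{(q-m)x}\ge\floor{t/m-t/q}$. Therefore
\[
 f(x)\ge\ceil{t/q}+\floor{t/m-t/q}-\floor{t/m}\ge0,
\]
and the ratio is integral.

Let $W$ be a family containing it, with torus $T$. By Lemma~\ref{criterion}, every
interior point $z\in T$ has $\sum\{z_i\}\ge(N-D)/2=2$. Suppose that some point of $T$
has exactly two zero coordinates, and that the fractional parts of the others sum to
$1$. Then these two coordinates are proportional on $W$. For otherwise a small
perturbation within $T$ would make both positive, giving an interior point with
$\sum\{z_i\}=1$.

For each integer $t$, the torus $T$ contains the point $z=-tc/(qm)$. Its coordinates
are
\[
 z_0=0,\qquad z'=\frac tq-\frac tm,\qquad z''=\frac tm,\qquad
 z_j=\frac t{s_j}\quad(1\le j\le D+1).
\]
First take $t\equiv1\pmod q$ and $t\equiv0\pmod m$. The zero coordinates are $z_0$ and
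$z''$, and the fractional parts sum to $1/q+\sum1/s_j=1$.

Next fix $i$, and take $t\equiv s_i\pmod q$ and $t\equiv1\pmod m$. Then $\{z''\}=1/m$
and $\{z'\}=s_i/q-1/m$, which is positive because $m>q/2$. So the zero coordinates are
$z_0$ and $z_i$. For $j<i$ we have $\floor{s_i/s_j}=(s_i-1)/s_j$, and it follows that
$\sum_{j=1}^{D+1}\floor{s_i/s_j}=s_i-1$. Hence
\[
 \sum_{j=1}^{D+1}\{z_j\}=s_i(1-1/q)-(s_i-1)=1-s_i/q,
\]
and again the fractional parts sum to $1$.

Thus $z''$ and all the $z_j$ are proportional to $z_0$ on $W$. By the balancing
condition so is $z'$, and $W$ is a line.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{size}]
Taking $m=q-1$ gives $S(D)\ge q(q-1)>2^{2^{D+1}}$. There are
$\varphi(q)/2\gg q^{1/2}$ choices of $m$, and they give distinct sporadic ratios. Each
spans a maximal family. (For $D=1$ use the $52$ known ratios.)
\end{proof}

\begin{proof}[Proof of Corollary~\ref{irreducible}]
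Let $c$ be the ratio of Proposition~\ref{sylvester} with $m=q-1$. Write it as a product
of irreducible integral ratios, and let $h\le D$ be the largest of their heights. By
\eqref{length} their lengths add up to $N'\ll D^3$. By \eqref{length} and
\eqref{short}, each factor lies in a family cut out by relations of length at most
$X_h=\exp(O(h^{13}4^h))$.

The vector $c$ is obtained from the concatenation of the factors by deleting pairs of
opposite entries. In the direct sum of their families impose the equation $y_i+y_j=0$
for each deleted pair, and call the resulting subspace $W'$. At the interior points of
its torus we have $|\Psi|\le D/2$, and the deleted pairs contribute nothing to $\Psi$.
So the projection of $W'$ to the remaining coordinates is a family containing $c$. As
$c$ is sporadic, this projection is the line through $c$.

By Cramer's rule $W'$ is spanned by integer vectors with entries at most $X_h^{N'}$.
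One of these projects to a nonzero integer multiple of $c$. Hence
\[
 2^D\ll\log\big(q(q-1)\big)\le N'\log X_h\ll D^{16}4^h,
\]
which gives $h\ge D/2-O(\log2D)$.
\end{proof}

The same numbers limit the gap in Theorem~\ref{singularities}(2). Let $n>q$ be prime,
and take
\[
 x=\frac1n\Big(-q,\frac q{s_1},\dots,\frac q{s_{D+1}}\Big)\in\T^{d},\qquad d=D+2 .
\]
For $0<k<n$ and $t=\floor{qk/n}$ we have
\[
 \sum_i\{kx_i\}=1-\frac kn+t-\sum_i\floor{t/s_i}.
\]
This equals $1-k/n$ when $t=0$, and exceeds $1$ when $t\ge1$. So $\mld(x)$ lies below
$(d-D)/2=1$ by less than $1/q<2^{-2^D}$. Appending pairs $(1/n,-1/n)$ gives such
examples in every dimension $d\ge D+2$ with $d\equiv D\pmod2$.

Two things are left open. The constants above are effective but far too large to produce
the list of integral ratios of height $2$. Also, we have not closed the gap between
$2^D$ and $4^D$ in Theorem~\ref{size}. The $4$ comes from allowing one squaring for each
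of $2D$ dimensions in Step~3. The number $2D$ itself cannot be lowered, since products
of $D$ binomial coefficients form a family of that dimension. We expect, however, that
the two dimensions of a binomial factor can cause only one squaring between them, so
that $\log S(D)=2^{D+o(D)}$. We have not proved this.

\end{document}
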